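\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bd}{\mathrm{bd}}
\numberwithin{equation}{section}

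\title[Nash atlases on compact complex surfaces]{Nash atlases on compact complex surfaces\\ and on fibrations over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact complex surface with a non-constant meromorphic function has a holomorphic atlas whose transition maps are algebraic functions. The same holds in any dimension for manifolds in the Fujiki class $\cC$ which are fibered over a curve in projective manifolds. As a consequence, all known compact complex surfaces have such an atlas, with the possible exception of the non-Kummer K3 surfaces of algebraic dimension $0$ and their blow-ups, for which the problem remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Nash atlas problem in dimension 2}
\hfill

Let $X$ be a compact complex manifold. A \emph{Nash atlas} on $X$ is a holomorphic atlas such that the components of the transition maps are algebraic functions. By Nash's theorem~\cite{Nash}, every compact differentiable manifold carries the real analogue of such an atlas. The complex problem is to decide which compact complex manifolds have a Nash atlas. It is the counterpart for atlases of Bogomolov's question whether every compact complex manifold is a transversal to an algebraic foliation (see~\cite{Bog} and~\cite[Basic question 1.1]{DG}). Both ask whether a complex structure which may have very few meromorphic functions can still be described by finitely many polynomials.

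The known examples come mainly from two sources. Moishezon manifolds are algebraic spaces~\cite{Artin}, and their \'etale charts form a Nash atlas. The other source consists of geometric structures with rational transition maps, such as the affine structures of Inoue, Kobayashi, and Ochiai~\cite{IKO} and the birational structures which Dloussky~\cite{Dlo16} studied on non-K\"ahler surfaces. However, a simply connected compact manifold with a birational structure is Moishezon~\cite[\S2]{Dlo16}. So neither source applies to a non-projective elliptic K3 surface, or to any other simply connected non-algebraic elliptic surface.

In this article we solve the problem for all surfaces of positive algebraic dimension. The main new case is that of non-algebraic K\"ahler elliptic surfaces.

\begin{thm}\label{thm-surf}
Every compact complex surface $X$ of algebraic dimension $a(X)\ge 1$ has a Nash atlas.
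\end{thm}

A surface with $a(X)=1$ is fibered over a curve, and Theorem~\ref{thm-surf} is a special case of the following result, which is the main theorem of the article. It makes no assumption on the singular fibers, or on the Kodaira dimension of the smooth ones.

\begin{thm}\label{thm-main}
Let $f:X\to B$ be a fibration from a compact complex manifold onto a smooth projective curve, whose general fiber is projective. Assume that $\dim X=2$ or that $X$ is in the Fujiki class $\cC$. Then $X$ has a Nash atlas for which $f$ is a Nash map.
\end{thm}

Together with the classification of surfaces of algebraic dimension $0$, this gives the following.

\begin{cor}\label{cor-surf}
Let $X$ be a compact complex surface. Then $X$ has a Nash atlas, unless possibly its minimal model is
\begin{enumerate}[label=\roman*)]
\item a K3 surface of algebraic dimension $0$ which is not a Kummer surface, or
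\item a surface of class VII with $b_2>0$ which contains no global spherical shell.
\end{enumerate}
In particular, a compact K\"ahler surface which is not bimeromorphic to a K3 surface has a Nash atlas.
\end{cor}

The global spherical shell conjecture asserts that case ii) is empty. Case i) does occur, and we do not know whether all these K3 surfaces have Nash atlases. So our answer in dimension $2$ is not complete.

In dimension $3$ we obtain a statement which depends only on the bimeromorphic class. It applies for instance to fibrations in abelian surfaces and to $\bP^1$-fibrations over elliptic surfaces.

\begin{cor}\label{cor-three}
Let $X$ be a compact complex manifold of dimension $3$ in the Fujiki class $\cC$. If $X$ is bimeromorphic to the total space of a fibration over a curve whose general fiber is a projective surface, then $X$ has a Nash atlas.
\end{cor}

We now describe the two steps of the proof of Theorem~\ref{thm-main}.

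\subsection{Cutting a fibration into algebraic pieces}
\hfill

The manifold $X$ in Theorem~\ref{thm-main} is usually not algebraic. The first step is to show that it becomes algebraic once it is cut along the preimages of finitely many disjoint circles in $B$. For $U\subset B$ we write $X_U=f^{-1}(U)$.

\begin{Def}\label{def-alg}
A fibration $f:X\to B$ is \emph{algebraic over} a connected open subset $U\subset B$ if there exist
\begin{itemize}
\item a finite morphism $C\to B$ from a smooth projective curve, with a holomorphic section $s:U\to C$;
\item a smooth proper algebraic space $Y$ with a morphism $Y\to C$ which is smooth and projective over a non-empty Zariski open subset of $C$;
\item a biholomorphic map $X_U\simeq Y_{s(U)}$ lying over $s$.
\end{itemize}
We call $f$ \emph{piecewise algebraic} if there exist pairwise disjoint closed coordinate discs $D_1,\dots,D_r\subset B$, with $r\ge1$, such that $f$ is algebraic over a neighborhood of each $D_i$ and over a neighborhood of the closure of $B\setminus\bigcup_iD_i$.
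\end{Def}

\begin{pro}\label{pro-pieces}
Under the assumptions of Theorem~\ref{thm-main}, the fibration $f$ is piecewise algebraic.
\end{pro}

To prove Proposition~\ref{pro-pieces}, we embed the fibers over an open subset of $B$ into a projective space. The resulting curve in the Hilbert scheme is transcendental in general. By the compactness of Douady spaces, it can be moved to an algebraic curve without changing the isomorphism class of the family.

\subsection{A general approach to constructing Nash atlases}
\hfill

Each algebraic piece of $X$ has its own Nash atlas, but the maps gluing the pieces are transcendental. The second step makes the atlases compatible.

\begin{pro}\label{pro-glue}
Let $f:X\to B$ be a piecewise algebraic fibration from a compact complex manifold onto a smooth projective curve. Then $X$ has a Nash atlas for which $f$ is a Nash map.
\end{pro}

If we replace the gluing maps by Nash approximations, we obtain a Nash atlas on a small deformation of $X$, which need not be isomorphic to $X$. We therefore approximate a whole family of gluing maps at once. This is the \emph{tautological family}, in which the pieces are reglued by the flows of vertical vector fields representing the classes in $H^1(B,f_*T_{X/B})$. Every small change of the gluing maps over $B$ produces a member of this family. Brouwer's fixed point theorem then shows that some member of the approximating family is isomorphic to $X$ itself.

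\subsection{Organization of the article and origin of the techniques}
\hfill

In \S\ref{sec-prelim} we fix the terminology and prove two lemmas on sections. Propositions~\ref{pro-pieces} and~\ref{pro-glue} are proven in \S\ref{sec-pieces} and \S\ref{sec-glue}. The results stated above are deduced in \S\ref{sec-concl}.

The Nash approximations come from a theorem of Demailly, Lempert, and Shiffman~\cite{DLS}. Regluing an elliptic surface by translations goes back to Kodaira~\cite{Kod63}. The name ``tautological family'' and the construction by exponentials of vertical vector fields are taken from Lin~\cite[\S2.7 and \S6]{Lin}, where the automorphism groups involved are commutative. Correcting an approximation error within a finite-dimensional family is a classical device, which appears in Garsia's conformal embedding theorem~\cite{Garsia} and in the period dominating sprays of Alarc\'on and Forstneri\v{c}~\cite{AF}.

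\section{Preliminaries and general results}\label{sec-prelim}

\subsection{Conventions and Nash maps}\label{ssec-conv}
\hfill

Complex manifolds are connected. By a \emph{fibration} we mean a surjective proper holomorphic map whose fibers are connected. A \emph{Zariski open} subset of a complex space is the complement of a closed analytic subset. A compact manifold is in the \emph{Fujiki class} $\cC$ if it is bimeromorphic to a compact K\"ahler manifold.

A holomorphic function $\phi$ on an open subset of $\bC^n$ is \emph{Nash} if it locally satisfies an equation $Q(z,\phi(z))=0$ with $Q$ a non-zero polynomial. A map is Nash if its components are. Compositions and local inverses of Nash maps are Nash. A \emph{Nash structure} on a complex manifold is a maximal Nash atlas, and Nash maps between manifolds with Nash structures are defined in charts.

A smooth separated algebraic space over $\bC$ has a canonical Nash structure, given by its \'etale charts, and morphisms between such spaces are Nash. The image of a Nash map from a connected open subset of an algebraic curve to a projective manifold lies in an irreducible algebraic curve, by the identity principle. We will use the following two theorems.

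\begin{thm}[Artin {\cite[Theorem 7.3]{Artin}}]\label{thm-artin}
Analytification is an equivalence between proper algebraic spaces over $\bC$ and compact Moishezon spaces.
\end{thm}

\begin{thm}[Demailly--Lempert--Shiffman {\cite[Theorem 1.1]{DLS}}]\label{thm-dls}
Let $\Omega$ be a Runge domain in an affine algebraic variety. On every relatively compact subdomain of $\Omega$, a holomorphic map from $\Omega$ to a quasi-projective manifold is a uniform limit of Nash maps.
\end{thm}

\subsection{Nash approximation of families of sections}
\hfill

\begin{lem}\label{lem-approx}
Let $q:I\to T$ be a morphism from a quasi-projective manifold to a smooth algebraic curve. Let $U\subset T$ be a non-compact connected open subset, let $V$ be a finite-dimensional complex vector space, and let $\sigma:U\times V\to I$ be a holomorphic map with $q\circ\sigma=\pr_1$. On every compact subset $K\subset U\times V$, the map $\sigma$ is a uniform limit of Nash maps $\sigma'$, defined near $K$, such that $q\circ\sigma'=\pr_1$.
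\end{lem}

\begin{proof}
Choose a smoothly bounded domain $U_1\Subset U$ with $K\subset U_1\times V$. The complement of $U_1$ in the smooth completion of $T$ is non-empty and has finitely many connected components. Removing an interior point of each of them from $T$, we obtain an affine curve $T_1$ in which $U_1$ is Runge. Thus $U_1\times V$ is Runge in $T_1\times V$.

Choose domains $K\subset O'\Subset O\Subset U_1\times V$. By Theorem~\ref{thm-dls}, there are Nash maps $\sigma_\nu:O\to I$ converging uniformly to $\sigma$. The Nash maps $(q\circ\sigma_\nu,\pr_2):O\to T\times V$ converge to the inclusion. So for large $\nu$ they have right inverses $\tau_\nu:O'\to O$, which are Nash and converge to the inclusion. The maps $\sigma_\nu\circ\tau_\nu$ have the required properties.
\end{proof}

\subsection{Lifting holomorphic curves}
\hfill

Both parts of the next lemma are standard forms of the implicit function theorem.

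\begin{lem}\label{lem-lift}
Let $\varphi:P\to H$ be a holomorphic map between complex manifolds, and let $P^\circ\subset P$ be a Zariski open subset on which $\varphi$ is a submersion.
\begin{enumerate}[label=\roman*)]
\item Let $U$ be a non-compact Riemann surface, $U'\Subset U$ an open subset, and $\gamma:U\to P^\circ$ a holomorphic map. Every holomorphic map $\eta:U'\to H$ which is uniformly close enough to $\varphi\circ\gamma$ equals $\varphi\circ\gamma'$ for some holomorphic map $\gamma':U'\to P^\circ$.
\item Let $\gamma:(\bC,0)\to P$ be a holomorphic germ which is not contained in $P\setminus P^\circ$. Every holomorphic germ $\eta:(\bC,0)\to H$ which agrees with $\varphi\circ\gamma$ to sufficiently high order equals $\varphi\circ\gamma'$ for some holomorphic germ $\gamma'$ which is not contained in $P\setminus P^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h=\dim H$.

i) Holomorphic vector bundles on $U$ are trivial and $U$ is Stein. Hence there are sections $\xi_1,\dots,\xi_h$ of $\gamma^*T_P$ which $d\varphi$ maps to a frame of $(\varphi\circ\gamma)^*T_H$. The graph of $\gamma$ has a Stein neighborhood in $U\times P^\circ$ by Siu's theorem~\cite{Siu}. On this neighborhood, the $\xi_j$ extend to holomorphic vector fields tangent to the second factor. Composing their flows gives a holomorphic map $\psi(x,z)\in P^\circ$, defined for $x$ near $\overline{U'}$ and $z$ in a small ball of $\bC^h$, with $\psi(x,0)=\gamma(x)$. For every $x$, the map $z\mapsto\varphi(\psi(x,z))$ is biholomorphic near $0$. As $\overline{U'}$ is compact, for $\eta$ close enough to $\varphi\circ\gamma$ the equation $\varphi(\psi(x,z))=\eta(x)$ has a unique small solution $z(x)$, which is holomorphic in $x\in U'$. Set $\gamma'(x)=\psi(x,z(x))$.

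ii) We work in local coordinates at $\gamma(0)$ and $\varphi(\gamma(0))$. The Jacobian matrix $J(x)$ of $\varphi$ at $\gamma(x)$ has rank $h$ for $x\neq0$. So there are an integer $e\ge0$ and a holomorphic matrix $R(x)$ such that $J(x)R(x)=x^e\,\mathrm{Id}$. For $n>e$ and $u\in\bC^h$, Taylor's formula gives
$$\varphi\big(\gamma(x)+x^nR(x)u\big)=\varphi(\gamma(x))+x^{n+e}u+x^{2n}Q(x,u),$$
with $Q$ holomorphic near $(0,0)$. Suppose that $\eta(x)=\varphi(\gamma(x))+x^{n+e+1}c(x)$ with $c$ holomorphic. By the implicit function theorem, the equation $u+x^{n-e}Q(x,u)=x\,c(x)$ has a holomorphic solution $u(x)$ with $u(0)=0$. Then $\gamma'=\gamma+x^nRu$ lifts $\eta$. Finally, some local holomorphic function vanishing on $P\setminus P^\circ$ has finite order along $\gamma$. If $n$ exceeds this order, the function does not vanish identically along $\gamma'$.
\end{proof}

\subsection{Douady spaces}\label{ssec-douady}
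\hfill

For a holomorphic map $M\to B$, let $\cD(M/B)\to B$ be the relative Douady space of compact complex subspaces of the fibers~\cite{Pourcin}. It is a closed subspace of the product of $B$ with the Douady space of $M$. Fujiki's theorems on the latter therefore give the following.

\begin{thm}[Fujiki~\cite{Fuj79,Fuj82}]\label{thm-fujiki}
Let $M$ be a compact manifold in the Fujiki class $\cC$ with a holomorphic map to a projective curve $B$. Then $\cD(M/B)$ has countably many irreducible components, and each of them is compact.
\end{thm}

For a projective morphism, the relative Douady space is the relative Hilbert space, whose part with a given Hilbert polynomial is proper over the base. When the morphism is algebraic, it is the analytification of the relative Hilbert scheme.

We will also use that in a proper flat family, each of the following conditions on a fiber is Zariski open on the base: a given flat subspace is a Cartier divisor; a given line bundle is very ample without higher cohomology; a given morphism to another proper flat family is an embedding, or an isomorphism.

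\section{Algebraic pieces of a fibration over a curve}\label{sec-pieces}

In this section we prove Proposition~\ref{pro-pieces}. Throughout, $f:X\to B$ satisfies the assumptions of Theorem~\ref{thm-main}. We may assume that $\dim X\ge2$.

\subsection{Line bundles which are ample on a fiber}
\hfill

\begin{lem}\label{lem-div}
There exist a compact complex manifold $D$ with a surjective holomorphic map $D\to B$, a closed subspace $Z\subset X\times_BD$, and a dense Zariski open subset $D^\circ\subset D$ with the following property. Over $D^\circ$, the map $X\times_BD\to D$ is smooth and $Z$ is a relative Cartier divisor which is ample on every fiber.
\end{lem}

\begin{proof}
If $\dim X=2$, take $D=X$ and let $Z$ be the diagonal.

Suppose that $X$ is in the class $\cC$. On each of the uncountably many smooth projective fibers, choose a very ample effective divisor whose line bundle has no higher cohomology. By Theorem~\ref{thm-fujiki}, infinitely many of these divisors lie in one irreducible component of $\cD(X/B)$. This component is compact, so it maps onto $B$. Let $D$ be a desingularization of its reduction, and let $Z$ be the pullback of the universal subspace. The subset $D^\circ$ exists by \S\ref{ssec-douady}.
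\end{proof}

\begin{lem}\label{lem-ample}
In each of the following cases, $X_U$ carries a line bundle which is ample on some smooth fiber:
\begin{enumerate}[label=\roman*)]
\item $U$ is a sufficiently small disc around a given point $b\in B$;
\item $U=B\setminus\Sigma$ for a suitable non-empty finite set $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Choose a holomorphic map $\delta:\Delta\to D$ from a disc, with $\delta(0)$ over $b$, such that $\delta(\Delta\setminus\{0\})\subset D^\circ$ and the composition $\Delta\to B$ is non-constant. After shrinking, this composition is a finite map onto a disc $U$, \'etale over $U\setminus\{b\}$. Consider the cycle formed by those components of $\delta^*Z$ which dominate $\Delta$, with their multiplicities. Its push-forward under the finite map $X\times_B\Delta\to X_U$ is a divisor on $X_U$. For $x\ne b$, the restriction of this divisor to $X_x$ is the sum of the ample divisors $Z_{\delta(y)}$ over the preimages $y\in\Delta$ of $x$.

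ii) Let $D\to B'\to B$ be the Stein factorization. Choose a non-empty finite set $\Sigma$ such that the following hold over $U=B\setminus\Sigma$:
\begin{itemize}
\item $f$ is smooth, and $R^2f_*\cO_X$ is locally free and commutes with base change;
\item $B'\to B$ is \'etale, and $D\to B'$ is smooth with every fiber meeting $D^\circ$.
\end{itemize}
Let $x'\in B'$ lie over $x\in U$. The set $D^\circ\cap D_{x'}$ is connected, so the class $c_1(Z_d)\in H^2(X_x,\bZ)$ is the same for all its points $d$. This class is locally constant in $x'$. Summing over the preimages $x'$ of $x$ defines a section $\lambda\in H^0(U,R^2f_*\bZ)$ whose value on every fiber is the class of an ample divisor.

Since $U$ has the homotopy type of a graph, the Leray spectral sequence shows that $\lambda$ comes from a class $\tilde\lambda\in H^2(X_U,\bZ)$. Since $U$ is Stein, we have $H^2(X_U,\cO)=H^0(U,R^2f_*\cO_X)$. The image of $\tilde\lambda$ in this group vanishes on every fiber, so it is zero. By the exponential sequence, $\tilde\lambda$ is the first Chern class of a line bundle, and this line bundle is ample on every fiber.
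\end{proof}

\subsection{A compact parameter space of embeddings}\label{ssec-param}
\hfill

Let $U\subsetneq B$ be a connected open subset, and let $L$ be a line bundle on $X_U$ which is ample on a smooth fiber $X_o$. Replacing $L$ by a power, we may assume that $L|_{X_o}$ is very ample without higher cohomology. As $U$ is Stein, there exist sections $s_0,\dots,s_N$ of $L$ which restrict to a basis of $H^0(X_o,L)$. They define a meromorphic map $X_U\dashrightarrow\bP^N$. Its graph is reduced and irreducible, hence flat over $U$. It is therefore classified by a holomorphic section
$$\gamma:U\to\cD(X\times\bP^N/B).$$

Let $P_0$ be the smallest closed analytic subset containing $\gamma(U)$, with its reduced structure. It is irreducible. Let $P^\circ\subset P_0$ be the Zariski open subset parameterizing graphs of embeddings of smooth fibers of $f$ into $\bP^N$. It contains $\gamma(o)$, so it is dense and connected.

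\begin{lem}\label{lem-compact}
The space $P_0$ is compact.
\end{lem}

\begin{proof}
If $X$ is in the class $\cC$, apply Theorem~\ref{thm-fujiki} to $X\times\bP^N$.

Suppose that $\dim X=2$, and let $b\in B$. For each irreducible component of $X_b$, choose a small holomorphic disc meeting it transversally at a general point. Over a small disc $\Delta$ around $b$, the sum of these discs is a divisor $M$ on $X_\Delta$. It has positive degree on every component of $X_b$, so it is relatively ample after shrinking $\Delta$. All the embeddings parameterized by $P^\circ$ have the same degree. Hence their graphs over $\Delta$ have the same Hilbert polynomial with respect to $\cO(M)\boxtimes\cO(1)$. By density, the part of $P_0$ over $\Delta$ is a closed subset of the relative Hilbert space for this polynomial. Thus $P_0\to B$ is proper.
\end{proof}

Sending the graph of an embedding $X_x\hookrightarrow\bP^N$ to the pair formed by its image and $x$ defines a holomorphic map $P^\circ\to\Hilb(\bP^N)\times B$. This map is meromorphic on $P_0$. Indeed, the images form the restriction to $P^\circ$ of a closed subspace of $P_0\times\bP^N$, namely the projection of the universal subspace, and we can apply the flattening theorem~\cite{Hironaka} to it. By Lemma~\ref{lem-compact} and the theorems of Remmert and Chow, the closure of the image of $P^\circ$ is a projective variety.

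Let $H$ be a projective desingularization of this variety. Let $q:H\to B$ be the projection, and let $\cY\subset H\times\bP^N$ be the pullback of the universal family over $\Hilb(\bP^N)$. Choose a desingularization $P\to P_0$ on which the above map induces a holomorphic surjection
$$\varphi:P\to H$$
over $B$. After shrinking $P^\circ$, we regard it as a dense Zariski open subset of $P$ on which $\varphi$ is a submersion.

By the choice of $P_0$, the set $S\subset U$ of points which $\gamma$ does not map into $P^\circ$ is closed and discrete in $U$. Since $U$ is a smooth curve and $P\to P_0$ is a proper modification, $\gamma$ lifts to a section $U\to P$, which we still denote by $\gamma$.

\begin{lem}\label{lem-nashsec}
Let $U'\subset U$ be a connected open subset, and let $\gamma':U'\to P$ be a holomorphic map such that $\eta=\varphi\circ\gamma'$ is a Nash section of $q$. Assume that $\gamma'$ maps all but at most one point of $U'$ into $P^\circ$. Then $f$ is algebraic over $U'$.
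\end{lem}

\begin{proof}
Note that $\gamma'$ is a section of $P\to B$. Let $O=\gamma'^{-1}(P^\circ)$. The pullback by $\gamma'$ of the universal subspace is a closed analytic subspace of $X_{U'}\times\bP^N$. Over $O$, it is the graph of an isomorphism $X_O\simeq(\eta^*\cY)_O$. This isomorphism is therefore bimeromorphic over $U'$.

Since $\eta$ is Nash, its image lies in an irreducible algebraic curve of $H$. Let $C$ be the normalization of this curve. Then $\eta$ lifts to a section $s:U'\to C$ of the finite morphism $C\to B$. The family $\cY\times_HC\to C$ is flat and projective, and it is smooth with connected fibers over a Zariski open subset $C^\circ\supset s(O)$. Let $Y_1$ be a projective desingularization of its total space which is an isomorphism over $C^\circ$. If $O=U'$, then $Y=Y_1$ satisfies Definition~\ref{def-alg}.

Otherwise $O=U'\setminus\{b\}$ for some $b$. Remove from $Y_1$ the fiber over $s(b)$, and glue in $X_{U'}$ along the isomorphism $X_O\simeq(Y_1)_{s(O)}$. We obtain a complex manifold $Y$ which is proper over $C$ and bimeromorphic to $Y_1$. So $Y$ is Moishezon. By Theorem~\ref{thm-artin}, it is a smooth proper algebraic space, and both $Y\to C$ and $Y\dashrightarrow Y_1$ are algebraic. In particular, $Y\to C$ is smooth and projective over $C^\circ\setminus\{s(b)\}$. By construction, $Y_{s(U')}\simeq X_{U'}$.
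\end{proof}

\begin{lem}\label{lem-algU}
The fibration $f$ is algebraic over every connected open subset $U'\Subset U\setminus S$, and over some disc around each point of $U$.
\end{lem}

\begin{proof}
Let $U'\Subset U\setminus S$. By Lemma~\ref{lem-approx} with $V=0$, the section $\varphi\circ\gamma$ of $q$ can be uniformly approximated on $U'$ by a Nash section $\eta$. By Lemma~\ref{lem-lift}.i), we have $\eta=\varphi\circ\gamma'$ for some $\gamma':U'\to P^\circ$. We conclude by Lemma~\ref{lem-nashsec}.

Now let $b\in U$, and choose Nash coordinates on $B$ at $b$ and on $H$ at $\varphi(\gamma(b))$. Let $\eta_1$ be the Taylor polynomial of $\varphi\circ\gamma$ at $b$ of degree $m\ge1$. The germ $q\circ\eta_1$ is Nash and agrees with the identity up to order $m$. So $\eta=\eta_1\circ(q\circ\eta_1)^{-1}$ is a Nash section of $q$ near $b$ which agrees with $\varphi\circ\gamma$ up to order $m$. For large $m$, Lemma~\ref{lem-lift}.ii) gives a lifting $\gamma'$ of $\eta$ which maps a punctured disc around $b$ into $P^\circ$. We conclude again by Lemma~\ref{lem-nashsec}.
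\end{proof}

\subsection{Proof of Proposition~\ref{pro-pieces}}
\hfill

\begin{proof}[Proof of Proposition~\ref{pro-pieces}]
By Lemmas~\ref{lem-ample}.i) and~\ref{lem-algU}, the fibration $f$ is algebraic over a neighborhood of every point of $B$.

Apply \S\ref{ssec-param} to the open set $U=B\setminus\Sigma$ of Lemma~\ref{lem-ample}.ii), and let $S\subset U$ be the resulting closed discrete subset. Choose disjoint closed discs centered at the points of $\Sigma$, with boundaries disjoint from $S$, such that $f$ is algebraic over a neighborhood of each of them. Only finitely many points of $S$ lie outside these discs. Around each of these points, add a small closed disc with the same property, disjoint from all the others. The closure of the complement of all the discs is a connected compact subset of $U\setminus S$. By Lemma~\ref{lem-algU}, $f$ is algebraic over a neighborhood of it.
\end{proof}

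\section{Nash approximations of the tautological family}\label{sec-glue}

In this section we prove Proposition~\ref{pro-glue}. Let $f:X\to B$ be a piecewise algebraic fibration, with discs $D_1,\dots,D_r$ as in Definition~\ref{def-alg}.

\subsection{Construction of an open cover of $B$}
\hfill

Let $T_{X/B}=\ker(df)\subset T_X$ and
$$\fg=f_*T_{X/B}.$$
This coherent sheaf is torsion free, so it is a vector bundle on $B$. A section $a$ of $\fg$ over an open set $O$ is a holomorphic vector field on $X_O$ whose trajectories stay in the compact fibers of $f$. Its time-one flow $e^a$ is therefore an automorphism of $X_O$ over $O$. This holds also when $O$ contains singular values of $f$.

By assumption, $f$ is algebraic over a neighborhood $U_0$ of the closure of $B\setminus\bigcup_iD_i$, and over neighborhoods $U_i$ of $D_i$. For $0\le i\le r$, let $Y_i\to C_i$ and $s_i:U_i\to C_i$ be as in Definition~\ref{def-alg}. Let $\cN_i$ be the Nash structure on $X_{U_i}$ induced by $Y_i$. The map $f$ is Nash for each $\cN_i$.

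Let $C_i^\circ\subset C_i$ be a non-empty Zariski open subset which is \'etale over $B$, and over which $Y_i$ is smooth and projective. All but finitely many points $x\in B$ satisfy the following conditions:
\begin{equation}\label{eq-good}
f\text{ is smooth over }x,\qquad \fg|_x=H^0(X_x,T_{X_x}),\qquad s_i(x)\in C_i^\circ\ \text{ whenever }x\in U_i.
\end{equation}

For $1\le i\le r$, choose open round annuli $A_i\Subset A_i'\subset U_0\cap U_i$, concentric with $D_i$ and close to $\partial D_i$, such that~\eqref{eq-good} holds on $A_i'$. Let $\Delta_i$ be the open disc bounded by the outer circle of $A_i$. Let $W$ be the complement in $B$ of the closed discs bounded by the inner circles of the $A_i$. If the annuli are close enough to the circles $\partial D_i$, then $W\subset U_0$, $\Delta_i\subset U_i$, and the $\Delta_i$ are pairwise disjoint. Setting $\Delta=\bigsqcup_i\Delta_i$ and $A=\bigsqcup_iA_i$, we have
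$$B=W\cup\Delta,\qquad W\cap\Delta=A.$$
In the same way, $A'=\bigsqcup_iA_i'$ is the intersection of two open sets $W'\supset W$ and $\Delta'\supset\Delta$. Both covers of $B$ are Stein.

\subsection{The space of gluing maps}
\hfill

\begin{lem}\label{lem-isom}
For $1\le i\le r$, there exist a smooth algebraic curve $T_i$ containing $A_i'$ as an open subset, a quasi-projective manifold $I_i$, and a morphism $q_i:I_i\to T_i$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item A holomorphic section of $q_i$ over an open subset $O\subset A_i'$ defines an automorphism of $X_O$ over $O$. If the section is Nash, then this automorphism is a Nash map $(X_O,\cN_0)\to(X_O,\cN_i)$.
\item The time-one flow defines a holomorphic map $\exp:\fg|_{A_i'}\to I_i$ over $A_i'$, which is an open embedding on a neighborhood of the zero section.
\end{enumerate}
\end{lem}

\begin{proof}
The map $(s_0,s_i)$ embeds $A_i'$ as an open subset of a connected component $T_i$ of the smooth curve $C_0^\circ\times_BC_i^\circ$. Let $Y_0'$ and $Y_i'$ be the pullbacks of $Y_0$ and $Y_i$ to $T_i$. They are smooth and projective over $T_i$, and both are identified with $X_{A_i'}$ over $A_i'$.

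Let $J\to T_i$ be the scheme of isomorphisms from $Y_0'$ to $Y_i'$. It is open in the relative Hilbert scheme of $Y_0'\times_{T_i}Y_i'$, so it is a disjoint union of quasi-projective schemes. By \S\ref{ssec-douady}, its analytification represents holomorphic families of isomorphisms. Thus the holomorphic sections of $J$ over $O\subset A_i'$ are the automorphisms of $X_O$ over $O$, and the time-one flow defines a holomorphic map $\exp:\fg|_{A_i'}\to J$.

Let $h$ be the rank of $\fg$ and let $x\in A_i'$. The fiber $J_x$ is the automorphism scheme of $X_x$. By~\eqref{eq-good}, its tangent space at the identity is $\fg|_x$. So the embedding dimension of $J$ at this point is at most $h+1$. The differential at $0$ of $\exp:\fg|_x\to J_x$ is the identity, so $\exp$ is an immersion along the zero section, from a manifold of dimension $h+1$. It follows that $J$ is smooth along the identity section, and that $\exp$ is an open embedding near the zero section.

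Composition with a local section $e^a$ is an automorphism of $J$ over the domain of $a$. Hence $J$ is smooth along the whole image of $\exp$. Let $I_i$ be the connected component of the smooth locus of $J$ which contains this image. Then ii) holds.

Finally, the universal isomorphism is an algebraic morphism $I_i\times_{T_i}Y_0'\to Y_i'$. The automorphism defined by a section $g$ is its composition with $y\mapsto(g(f(y)),y)$. So it is Nash if $g$ is Nash.
\end{proof}

\subsection{The tautological family}
\hfill

Since $\{W',\Delta'\}$ is a Stein cover, the coboundary map $H^0(A',\fg)\to H^1(B,\fg)$ is surjective. Fix a subspace
$$V\subset H^0(A',\fg)$$
which maps isomorphically onto the finite-dimensional space $H^1(B,\fg)$. The manifolds obtained by gluing $X_W$ to $X_\Delta$ along $e^t$, for $t\in V$, form the \emph{tautological family}. Its member at $t=0$ is $X$. The next lemma says that any gluing map over $A$ which is close to the identity gives a member of this family.

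Fix a Hermitian metric on $\fg$. For $O\subset B$ open, let $\fg^{\bd}(O)$ be the Banach space of bounded holomorphic sections of $\fg$ over $O$, with the supremum norm. By restriction, we regard $V$ as a subspace of $\fg^{\bd}(A)$.

\begin{lem}\label{lem-taut}
There exist an open ball $\Omega\subset\fg^{\bd}(A)$ centered at $0$ and a Lipschitz map $\rho:\Omega\to V$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item For every $t\in V\cap\Omega$, we have $\rho(t)=t$.
\item For every $c\in\Omega$, there exist $a\in H^0(W,\fg)$ and $b\in H^0(\Delta,\fg)$ such that
$$e^c=e^b\circ e^{\rho(c)}\circ e^{-a}\quad\text{on }X_A.$$
\end{enumerate}
\end{lem}

\begin{proof}
We first show that the bounded linear map
$$\ell:\fg^{\bd}(W)\oplus\fg^{\bd}(\Delta)\oplus V\to\fg^{\bd}(A),\qquad(a,b,t)\mapsto b+t-a$$
is surjective. Let $c\in\fg^{\bd}(A)$, and let $t\in V$ have the same class as $c$ in $H^1(B,\fg)$. Then $c-t=b-a$ for some $a\in H^0(W,\fg)$ and $b\in H^0(\Delta,\fg)$. The section $a$ is bounded on a neighborhood of the compact set $B\setminus\Delta\subset W$. The rest of $W$ is contained in $A$ and is relatively compact in $\Delta$, so $a=b-(c-t)$ is bounded there as well. Then $b$ is bounded on $A$, and it is bounded on the compact set $\Delta\setminus A$. This proves surjectivity.

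As $V\to H^1(B,\fg)$ is injective, the kernel of $\ell$ consists of the triples $(a|_W,a|_\Delta,0)$ with $a\in H^0(B,\fg)$. It is finite-dimensional, so it has a closed complement $E$ in $\fg^{\bd}(W)\oplus\fg^{\bd}(\Delta)$. The restriction of $\ell$ to $E\oplus V$ is an isomorphism of Banach spaces.

By Lemma~\ref{lem-isom}.ii), $\exp$ has a holomorphic inverse $\log$ near the identity section. Over a neighborhood of the compact set $\overline A\subset A'$, the formula
$$\mu(u,v,w)=\log(e^v\circ e^w\circ e^{-u})$$
defines a fiber-preserving holomorphic map from a neighborhood of the zero section of $\fg^{\oplus3}$ to $\fg$. Its linear part is $v+w-u$. Applying $\mu$ pointwise to sections, we obtain a holomorphic map $\Phi$ from a small ball in $E\oplus V$ to $\fg^{\bd}(A)$, with $\Phi(0)=0$ and $d\Phi_0=\ell|_{E\oplus V}$.

By the inverse function theorem in Banach spaces, $\Phi$ has a Lipschitz local inverse on a small ball $\Omega$. Let $\rho$ be the $V$-component of this inverse. Then ii) holds by the definition of $\Phi$. Since $\Phi(0,0,t)=t$, property i) holds after shrinking $\Omega$.
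\end{proof}

\subsection{Proof of Proposition~\ref{pro-glue}}
\hfill

\begin{proof}[Proof of Proposition~\ref{pro-glue}]
Choose $\varepsilon>0$ such that $\Omega$ contains the closed ball of radius $2\varepsilon$, and such that $\exp$ is an open embedding on the set of vectors of length less than $3\varepsilon$ over a neighborhood of each $\overline{A_i}$. Let $\bB\subset V$ be the closed ball of radius $\varepsilon$, and let $\kappa\ge1$ be a Lipschitz constant for $\rho$.

\medskip
\noindent\textbf{Step 1: Approximating the family.}
For each $i$, we apply Lemma~\ref{lem-approx} to the map
$$\sigma_i:A_i'\times V\to I_i,\qquad(x,t)\mapsto\exp(t(x))$$
and to the compact set $\overline{A_i}\times\bB$. We obtain Nash maps $\sigma_i'$, arbitrarily close to $\sigma_i$, with $q_i\circ\sigma_i'=\pr_1$. For $t\in\bB$, define $c_t\in\fg^{\bd}(A)$ by $c_t(x)=\log\sigma_i'(x,t)$ for $x\in A_i$. If the approximations are close enough, then $t\mapsto c_t$ is well defined and continuous, and
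\begin{equation}\label{eq-close}
\|c_t-t\|\le\varepsilon/\kappa\quad\text{for all }t\in\bB.
\end{equation}
In particular $c_t\in\Omega$. Let $\cN_\Delta$ be the Nash structure on $X_\Delta$ which equals $\cN_i$ over $\Delta_i$. By Lemma~\ref{lem-isom}.i), the map
$$e^{c_t}:(X_A,\cN_0)\to(X_A,\cN_\Delta)$$
is Nash for every $t\in\bB$.

\medskip
\noindent\textbf{Step 2: Finding $X$ in the new family.}
By Lemma~\ref{lem-taut}.i) and~\eqref{eq-close}, we have
$$\|t-\rho(c_t)\|=\|\rho(t)-\rho(c_t)\|\le\varepsilon.$$
So $t\mapsto t-\rho(c_t)$ is a continuous map from $\bB$ to itself. By Brouwer's theorem, it has a fixed point $t_0$, and $\rho(c_{t_0})=0$. Lemma~\ref{lem-taut}.ii) now gives automorphisms $\alpha=e^a$ of $X_W$ and $\beta=e^b$ of $X_\Delta$ such that
\begin{equation}\label{eq-cob}
e^{c_{t_0}}=\beta\circ\alpha^{-1}\quad\text{on }X_A.
\end{equation}

\medskip
\noindent\textbf{Step 3: The atlas.}
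Consider the charts $\chi\circ\alpha$ on $X_W$, where $\chi$ is a chart of $\cN_0$, and the charts $\chi'\circ\beta$ on $X_\Delta$, where $\chi'$ is a chart of $\cN_\Delta$. They are holomorphic and they cover $X$. The transition map between two charts of the same kind is Nash. By~\eqref{eq-cob}, the transition map between charts of different kinds is $\chi'\circ e^{c_{t_0}}\circ\chi^{-1}$ or its inverse, which is Nash by Step~1. Hence these charts form a Nash atlas. As $\alpha$ and $\beta$ are automorphisms over $B$, the map $f$ is Nash for this atlas.
\end{proof}

\section{Conclusion}\label{sec-concl}

\subsection{Proofs of the main results}
\hfill

\begin{proof}[Proof of Theorems~\ref{thm-surf} and~\ref{thm-main}]
Theorem~\ref{thm-main} follows from Propositions~\ref{pro-pieces} and~\ref{pro-glue}. A surface with $a(X)=2$ is projective. A surface with $a(X)=1$ has a holomorphic elliptic fibration onto a curve~\cite[Chapter VI]{BHPV}, so Theorem~\ref{thm-main} applies to it.
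\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-surf}]
In a Nash chart, the blow-up of a point is an open subset of the algebraic blow-up of $\bC^2$. So a Nash atlas on a surface induces one on each of its blow-ups, and we may assume that $X$ is minimal. By Theorem~\ref{thm-surf}, we may also assume that $a(X)=0$. Then $X$ is a torus, a K3 surface, or a surface of class VII~\cite[Theorem VI.1.1]{BHPV}. The cases which are not excluded in the statement follow from known normal forms.

A torus has an atlas whose transition maps are translations. Near a singular point, its quotient by $\pm1$ is identified by these coordinates with an open subset of $\bC^2/\pm1$, whose minimal resolution is algebraic. This gives a Nash atlas on every Kummer surface.

A minimal surface of class VII with $b_2=0$ is an Inoue surface or a Hopf surface, by Bogomolov's theorem (see~\cite{Teleman}). Inoue surfaces are quotients of a domain in $\bC^2$ by groups of affine maps. In suitable coordinates, Hopf surfaces are quotients of $\bC^2\setminus\{0\}$ by groups of polynomial automorphisms~\cite{Kod66,Kato75}. In both cases, the local inverses of the quotient map form a Nash atlas.

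Finally, suppose that $X$ is of class VII with $b_2>0$ and contains a global spherical shell. By~\cite{Kato78,Dlo84}, there are a composition $\pi:\hat{\bB}\to\bB$ of blow-ups over the center of a ball $\bB\subset\bC^2$, and a holomorphic embedding $\sigma:\overline{\bB}\to\hat{\bB}$ with $\pi(\sigma(0))=0$, with the following property. The surface $X$ is obtained from $\hat{\bB}\setminus\sigma(\bB)$ by gluing neighborhoods of its two boundary spheres along $\sigma\circ\pi$, and it does not change when the ball is shrunk. The germ $F=\pi\circ\sigma$ is a contracting rigid germ, so it is polynomial in suitable holomorphic coordinates at $0$ by~\cite{Favre}. Shrink the ball so that these coordinates are defined near its closure. They identify $\hat{\bB}$ with an open subset of an iterated blow-up of $\bC^2$, and $\sigma=\pi^{-1}\circ F$ is then rational. So the gluing map is Nash.
\end{proof}

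\begin{proof}[Proof of Corollary~\ref{cor-three}]
Let $g:X\dashrightarrow B$ be the meromorphic map induced by the fibration. Let $\nu:\tilde X\to X$ be a composition of blow-ups with smooth centers such that $\tilde g=g\circ\nu$ is holomorphic. The general fiber of $\tilde g$ is a connected Moishezon surface.

If $\tilde g$ is constant on the fibers of $\nu$, then $g$ is a holomorphic fibration. Its general fiber is a smooth Moishezon surface, hence projective, and Theorem~\ref{thm-main} applies.

Otherwise, since the fibers of $\nu$ are connected and projective, one of them contains a curve which dominates $B$. Two general points of $\tilde X$ can then be joined by a chain of compact curves. By Campana's criterion~\cite{Campana}, a manifold in the class $\cC$ with this property is Moishezon. So $X$ has a Nash atlas by Theorem~\ref{thm-artin}.
\end{proof}

\subsection{Some open problems}
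\hfill

Our construction cuts $X$ along real hypersurfaces which are unions of compact fibers. A K3 surface of algebraic dimension $0$ contains only finitely many curves, so the construction does not apply to it.

\begin{que}
Does a very general K3 surface have a Nash atlas?
\end{que}

The assumption that $B$ is a curve allowed us to use a cover without triple intersections, so that the approximating gluing maps had no cocycle condition to satisfy. Over a base of higher dimension, the first case to consider is the following.

\begin{que}
Does every compact K\"ahler threefold of algebraic dimension $2$ have a Nash atlas?
\end{que}

\end{document}
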